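\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}

\def\PP{{\mathbb{P}}}
\def\CC{{\mathbb{C}}}
\def\Cc{{\mathcal{C}}}
\def\Oc{{\mathcal{O}}}
\def\zf{{\mathfrak{z}}}
\def\val{{\mathrm{val}}}
\def\gr{{\mathrm{gr}}}

\title[Singular factors, two branches at a time]{Singular factors of rational plane curves, two branches at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bus\'e and D'Andrea which factors the invariant factors of the Sylvester matrix of a $\mu$-basis of a rational plane curve according to its multiplicity graph. The cokernel of this matrix is localized at pairs of branches, where blowing up amounts to dividing one equation by a power of the parameter. The proof needs neither the conductor formula nor inequalities between invariant factors. As a byproduct, it produces the inversion formula of every infinitely near point.
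\end{abstract}

\maketitle

\section{Introduction}\label{1}

A parameterization is the usual way of describing a curve in Computer Aided Geometric Design, and one would like to read the singularities of the curve from it without passing to an implicit equation. Resultants and syzygies have proved well suited to this task, see for instance \cite{Abh90,CS01,Chen08,Bus09,JG09,CKPU13,BGI18}. This article is about the result in this area that also accounts for all the infinitely near singularities, and its aim is to show that this result has an elementary proof.

Let $a,b,c\in\CC[s,v]$ be forms of degree $n\geq3$ without a common factor, and suppose that
$$
\begin{array}{cccc}
\phi:&\PP^1_\CC&\rightarrow&\PP^2_\CC\\
&(s_0:v_0)&\mapsto&(a(s_0,v_0):b(s_0,v_0):c(s_0,v_0))
\end{array}
$$
is birational onto its image $\Cc$. We keep the notation of \cite{BD12}, which goes back to \cite{BK86}; the definitions are recalled in Section \ref{2}. The proper singular points of $\Cc$ are called $P_1,\ldots,P_r$, and for each of them
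\begin{itemize}
\item $\zf^i_j$, $j\in I_i$, are the branch-curves of $\Cc$ with center $P_i$,
\item $(t_{i,j}:u_{i,j})\in\phi^{-1}(P_i)$ is the parameter that corresponds to $\zf^i_j$,
\item $P^i_{j,h}$ and $m^i_{j,h}$, $h\geq0$, are the neighboring points and the multiplicities of $\zf^i_j$,
\item $j'\sim_hj$ means that $P^i_{j',h}=P^i_{j,h}$.
\end{itemize}
The multiplicity of $\Cc$ at $P^i_{j,h}$ is then $m_{P^i_{j,h}}(\Cc)=\sum_{j'\sim_hj}m^i_{j',h}$.

The syzygies of $(a,b,c)$ form a free $\CC[s,v]$-module, with a homogeneous basis $p=(p_1,p_2,p_3)$, $q=(q_1,q_2,q_3)$ of degrees $\mu\leq n-\mu$, known as a \emph{$\mu$-basis} \cite{CSC98}. Put
$$
\begin{array}{ccc}
p_\phi(s,v;t,u)&:=&p_1(s,v)a(t,u)+p_2(s,v)b(t,u)+p_3(s,v)c(t,u),\\
q_\phi(s,v;t,u)&:=&q_1(s,v)a(t,u)+q_2(s,v)b(t,u)+q_3(s,v)c(t,u).
\end{array}
$$
Their Sylvester matrix $S(t,u)\in\CC[t,u]^{n\times n}$ represents, in the monomial bases, the map
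$$(\alpha,\beta)\mapsto\alpha\,p_\phi+\beta\,q_\phi,$$
where $\alpha$ and $\beta$ are forms in $(s,v)$ of degrees $n-\mu-1$ and $\mu-1$ with coefficients in $\CC[t,u]$. The \emph{singular factors} of $\phi$ are the forms $d_1,\ldots,d_n\in\CC[t,u]$ such that, for every $k$,
\begin{equation}\label{eq:def}
d_n^{\,n-k+1}\cdots d_{k+1}^{\,2}\,d_k=\gcd\big(\text{minors of size $n-k+1$ of }S(t,u)\big).
\end{equation}
Here and below, equalities between such forms hold up to a nonzero constant.

Chen, Wang and Liu \cite{Chen08} introduced the singular factors, by means of a B\'ezout matrix, and determined them for curves with ordinary singularities. They conjectured how infinitely near points should enter in general. Bus\'e and D'Andrea answered with the following factorization.

\begin{thm}[{\cite[Theorem 1.1]{BD12}}]\label{thm:main}
If $n-\mu<k\leq n$, then $d_k(t,u)=1$. If $2\leq k\leq n-\mu$, then
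$$d_k(t,u)=\prod_{i=1,\ldots,r,\ j\in I_i}(u_{i,j}t-t_{i,j}u)^{\epsilon^k_{i,j}},\qquad\text{with}\quad
\epsilon^k_{i,j}=\sum_{h\,:\ m_{P^i_{j,h}}(\Cc)=k}m^i_{j,h}.$$
\end{thm}

We know of two earlier proofs. The one in \cite{BD12} starts with ordinary curves and goes on by induction on the length of a resolution. At each step, a multiplication map is written as a product of two maps, one of which belongs to the blown-up curve. Thompson's inequalities \cite{Tho82} bound the invariant factors of this product, and the bounds are shown to be attained by comparison with the conductor formula of \cite{Bus09}. Jia and Goldman \cite{JG12} prove the conjecture for a B\'ezout matrix along similar lines, with companion matrices, Thompson's inequalities and the computation of intersection numbers in \cite{JG09}.

From these works we borrow the induction on blow-ups, the decomposition as a product, and the local replacement of a $\mu$-basis by more obvious syzygies. What we add is that, after localizing in \emph{both} variables $s$ and $t$, the other map in the product is, up to a unit, the \emph{scalar} $t^m$, where $m$ is the multiplicity of a branch-curve. Its effect on a cokernel $M$ is to shift the quotients $t^\ell M/t^{\ell+1}M$ by $m$ steps, and the dimensions of these quotients determine the singular factors. So there is nothing left to estimate, and ordinary curves need no separate treatment. This local step is akin to the classical proof of Max Noether's formula for intersection multiplicities, as given for instance in \cite[Proposition 2.8]{Ful02}. Besides the definitions, we use only the Smith normal form and the fact that blow-ups resolve the singularities of $\Cc$.

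\subsection*{Organization of the paper.}
Section \ref{2} recalls the definitions about branch-curves and expresses the singular factors through dimensions of vector spaces. These dimensions are computed for a pair of branch-curves in Section \ref{3}, and added up in Section \ref{4} to prove Theorem \ref{thm:main}. Section \ref{5} contains a byproduct of the proof and an example.

\section{Preliminary results on branch-curves and singular factors}\label{2}

Set $V:=\CC[t]_{(t)}$, and write $\val$ for the order of vanishing at $0$.

We first recall the standard description of branch-curves, see \cite{BK86}. Being birational, $\phi$ is the normalization of $\Cc$, so the branch-curves with center $P$ are the germs of $\phi$ at the points of $\phi^{-1}(P)$. In an affine chart, and with the parameter moved to $0$, such a germ is a nonconstant pair $\zf=(x(t),y(t))\in V^2$, with center $\zf(0)$. If the center is the origin, the multiplicity of $\zf$ is $\min\{\val(x),\val(y)\}$. After a general linear change of coordinates this minimum is $\val(x)$, and the strict transform of $\zf$ under the blow-up of the origin is
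$$\tilde\zf=(x,\,y/x)\in V^2.$$
Repeat this operation. The center $Q_h(\zf)$ and the multiplicity $m_h(\zf)\geq1$ of the $h$-th transform are the $h$-th neighboring point and the $h$-th multiplicity of $\zf$; they do not depend on the coordinates chosen along the way. Two branch-curves with the same center can be transformed in the same coordinates, and we write $\zf'\sim_h\zf$ if their neighboring points of indices $0,\ldots,h$ coincide. For a branch-curve $\zf$ of $\Cc$ we have
\begin{equation}\label{eq:mult}
m_{Q_h(\zf)}(\Cc)=\sum_{\zf'\sim_h\zf}m_h(\zf'),
\end{equation}
where $\zf'$ runs over branch-curves of $\Cc$. This number is $1$ for $h\gg0$, and for all $h$ if the center of $\zf$ is a smooth point of $\Cc$.

\medskip

For a $V$-module $M$ and an integer $\ell\geq0$, define
$$\gr_\ell(M):=t^\ell M/t^{\ell+1}M,\qquad\lambda_\ell(M):=\dim_\CC\gr_\ell(M).$$
The next lemma is the usual duality between a partition and its conjugate.

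\begin{lem}\label{lem:count}
Let $M$ be the cokernel of $S(t,1):V^n\to V^n$, and suppose that $\lambda_\ell(M)\leq1$ for $\ell\gg0$. Then, for $k=2,\ldots,n$,
$$\val\big(d_k(t,1)\big)=\#\{\ell\geq0\ :\ \lambda_\ell(M)=k\}.$$
\end{lem}

\begin{proof}
Let $t^{e_1},\ldots,t^{e_n}$ be the diagonal entries of the Smith normal form of $S(t,1)$ over $V$, where $\infty\geq e_1\geq\cdots\geq e_n\geq e_{n+1}:=0$ and $t^\infty:=0$. As $M\simeq\bigoplus_kV/(t^{e_k})$, the number $\lambda_\ell(M)$ counts the indices $k$ with $e_k>\ell$. Thus $e_2$ is finite, and $\lambda_\ell(M)=k$ exactly when $e_{k+1}\leq\ell<e_k$. On the other hand, the minors of size $n-k+1$ generate the ideal $(t^{e_k+\cdots+e_n})$ of $V$. By \eqref{eq:def} and descending induction on $k\geq2$, we get $\val\big((d_k\cdots d_n)(t,1)\big)=e_k$, and hence $\val\big(d_k(t,1)\big)=e_k-e_{k+1}$.
\end{proof}

\section{The case of two branch-curves}\label{3}

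Let $\Oc:=\CC[s,t]_{(s,t)}$. To two branch-curves $\zf=(x,y)$ and $\zf'=(\xi,\eta)$ in the same affine plane, which are allowed to be equal, we attach the $\Oc$-module
$$M(\zf,\zf'):=\Oc/\big(\xi(s)-x(t),\ \eta(s)-y(t)\big).$$
An affine change of coordinates in the plane does not modify the ideal on the right. If the centers are different, then one of its generators is a unit and $M(\zf,\zf')=0$. Otherwise, a blow-up has the following effect.

\begin{lem}\label{lem:blowup}
Suppose that $\zf$ and $\zf'$ have the same center, and let $m$ and $m'$ be their multiplicities. Then $M:=M(\zf,\zf')$ satisfies
$$M/t^mM\simeq\Oc/(s^{m'},t^m)\qquad\text{and}\qquad t^mM\simeq M(\tilde\zf,\tilde\zf').$$
\end{lem}

\begin{proof}
Choose coordinates in which the center is the origin, $\val(x)=m$ and $\val(\xi)=m'$. Write $y=x\tilde y$ and $\eta=\xi\tilde\eta$, so that $\tilde\zf=(x,\tilde y)$ and $\tilde\zf'=(\xi,\tilde\eta)$. The first isomorphism holds because $t^m$ divides $x(t)$ and $y(t)$, and $(\xi(s),\eta(s))=(s^{m'})$.

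For the second one, set $R:=\Oc/(\xi(s)-x(t))$ and $w:=\tilde\eta(s)-\tilde y(t)$. In $R$ we have
$$\eta(s)-y(t)=\xi(s)\tilde\eta(s)-x(t)\tilde y(t)=x(t)\,w,$$
and $x(t)$ is $t^m$ times a unit. Therefore
$$M=R/t^mwR,\qquad M(\tilde\zf,\tilde\zf')=R/wR.$$
Now $t$ is a prime element of the domain $\Oc$, and it does not divide $\xi(s)-x(t)$ since $\xi\neq0$. So $t$ is not a zero divisor in $R$, and multiplication by $t^m$ maps $R/wR$ isomorphically onto $t^mR/t^mwR=t^mM$.
\end{proof}

Set $\ell_0(\zf):=0$ and $\ell_h(\zf):=m_0(\zf)+\cdots+m_{h-1}(\zf)$. The intervals $[\ell_h(\zf),\ell_{h+1}(\zf))$ partition the nonnegative integers, and the $h$-th one contains $m_h(\zf)$ of them.

\begin{prop}\label{prop:two}
If $\ell_h(\zf)\leq\ell<\ell_{h+1}(\zf)$, then
$$\lambda_\ell\big(M(\zf,\zf')\big)=\begin{cases}m_h(\zf')&\text{if }\zf'\sim_h\zf,\\0&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
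Both sides vanish if the centers are different. If they are equal, we use Lemma \ref{lem:blowup}, with its notation, and induction on $h$. For $h=0$ we have $\ell<m$, so $\gr_\ell(M)=\gr_\ell(M/t^mM)$. By the first isomorphism this space has the basis $t^\ell,st^\ell,\ldots,s^{m'-1}t^\ell$, and $m'=m_0(\zf')$. For $h>0$, the second isomorphism gives
$$\gr_\ell(M)=\gr_{\ell-m}(t^mM)\simeq\gr_{\ell-m}\big(M(\tilde\zf,\tilde\zf')\big).$$
Here $\ell_{h-1}(\tilde\zf)\leq\ell-m<\ell_h(\tilde\zf)$ and $m_{h-1}(\tilde\zf')=m_h(\zf')$, and $\tilde\zf'\sim_{h-1}\tilde\zf$ if and only if $\zf'\sim_h\zf$. So the inductive hypothesis yields the claim.
\end{proof}

\section{Proof of the main theorem}\label{4}

We fix a point $\tau\in\PP^1_\CC$ and compute the order of each $d_k$ at $\tau$. Let $P:=\phi(\tau)$, and let $\zf$ be the branch-curve of $\Cc$ given by $\tau$.

Coordinates can be chosen freely. Indeed, a linear change in $\PP^2_\CC$, together with the dual change on the syzygies, preserves $p_\phi$ and $q_\phi$. A linear substitution made in both $(s,v)$ and $(t,u)$ acts on the entries of $S(t,u)$ and multiplies this matrix on both sides by constant invertible matrices, so the $d_k$ undergo the same substitution. Hence we may assume that
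$$\tau=(0:1),\qquad P=(0:0:1),\qquad\phi(1:0)\neq P.$$

Consider the polynomials
$$F:=a(s,v)c(t,u)-c(s,v)a(t,u),\qquad G:=b(s,v)c(t,u)-c(s,v)b(t,u).$$
The syzygies $(-c,0,a)$ and $(0,-c,b)$ are combinations of $p$ and $q$, and so
\begin{equation}\label{eq:FG}
F,G\in(p_\phi,q_\phi).
\end{equation}
In the other direction, as $p$ and $q$ are syzygies,
\begin{equation}\label{eq:pq}
\begin{array}{ccc}
-c(s,v)\,p_\phi&=&p_1(s,v)F+p_2(s,v)G,\\
-c(s,v)\,q_\phi&=&q_1(s,v)F+q_2(s,v)G.
\end{array}
\end{equation}
At $(t,u)=(0,1)$, the polynomials $F$ and $G$ become $a(s,v)$ and $b(s,v)$ times the nonzero constant $c(0,1)$. Thus \eqref{eq:FG} shows that
\begin{equation}\label{eq:zeros}
\text{the common zeros of $p_\phi(s,v;0,1)$ and $q_\phi(s,v;0,1)$ lie in $\phi^{-1}(P)$.}
\end{equation}

Let $M$ be the cokernel of $S(t,1)$ over $V$, and set $f:=p_\phi(s,1;t,1)$ and $g:=q_\phi(s,1;t,1)$. The following description of $M$ is a well known property of Sylvester matrices (see \cite[\S3.3]{AJ06}), whose proof we include.

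\begin{lem}\label{lem:coker}
We have $M\simeq V[s]/(f,g)$, and $\lambda_\ell(M)\leq n-\mu$ for all $\ell$.
\end{lem}

\begin{proof}
Apply \eqref{eq:zeros} to the point $(1:0)$: the coefficient of $s^\mu$ in $f$, or that of $s^{n-\mu}$ in $g$, is a unit of $V$. Exchanging the names of $f$ and $g$ if needed, we suppose that $f$ has degree $\delta\in\{\mu,n-\mu\}$ and an invertible leading coefficient, and that
$$M=V[s]_{<n}\big/\big(f\,V[s]_{<n-\delta}+g\,V[s]_{<\delta}\big),$$
where the subscripts bound the degree in $s$. By Euclidean division, $V[s]_{<n}/fV[s]_{<n-\delta}$ is $V[s]/(f)$, and $V[s]_{<\delta}$ maps onto this ring. So $M\simeq V[s]/(f,g)$. It follows that the $V$-module $M$ is generated by $\delta\leq n-\mu$ elements, and then so is the vector space $\gr_\ell(M)$.
\end{proof}

If $\phi(\sigma:1)=P$, let $\zf_\sigma$ be the branch-curve given by $(\sigma:1)$. These are all the branch-curves with center $P$, and $\zf=\zf_0$.

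\begin{prop}\label{prop:layers}
If $\ell_h(\zf)\leq\ell<\ell_{h+1}(\zf)$, then $\gr_\ell(M)\simeq\CC[s]/(H_\ell)$, where
$$H_\ell(s)=\prod_{\sigma\,:\ \zf_\sigma\sim_h\zf}(s-\sigma)^{m_h(\zf_\sigma)}.$$
In particular, $\lambda_\ell(M)=m_{Q_h(\zf)}(\Cc)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:coker}, $\gr_\ell(M)$ has finite dimension and is generated by the class of $t^\ell$ over $V[s]/(t)=\CC[s]$. So it is isomorphic to $\CC[s]/(H_\ell)$ for some monic polynomial $H_\ell$. For $\sigma\in\CC$, let $M_\sigma$ be the localization of $M$ at the maximal ideal $(s-\sigma,t)$ of $V[s]$. Localization being exact, $\gr_\ell(M_\sigma)\simeq\CC[s]_{(s-\sigma)}/(H_\ell)$. In other words, the multiplicity of $\sigma$ as a root of $H_\ell$ is $\lambda_\ell(M_\sigma)$.

If $\phi(\sigma:1)\neq P$, then $M_\sigma=0$ by \eqref{eq:zeros}. If $\phi(\sigma:1)=P$, then $c(s,1)$ and $c(t,1)$ are units in the local ring at $(\sigma,0)$. In this ring, \eqref{eq:FG} and \eqref{eq:pq} give
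$$(f,g)=\left(\frac{a(s,1)}{c(s,1)}-\frac{a(t,1)}{c(t,1)},\ \frac{b(s,1)}{c(s,1)}-\frac{b(t,1)}{c(t,1)}\right),$$
so that $M_\sigma=M(\zf,\zf_\sigma)$ after translating $s$ by $\sigma$. The formula for $H_\ell$ now follows from Proposition \ref{prop:two}, and the degree of $H_\ell$ is given by \eqref{eq:mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:layers}, the sequence $\lambda_0(M),\lambda_1(M),\ldots$ is
$$\underbrace{m_{Q_0(\zf)}(\Cc),\ldots,m_{Q_0(\zf)}(\Cc)}_{m_0(\zf)\text{ times}},\ \underbrace{m_{Q_1(\zf)}(\Cc),\ldots,m_{Q_1(\zf)}(\Cc)}_{m_1(\zf)\text{ times}},\ \ldots$$
It is eventually equal to $1$, so Lemma \ref{lem:count} applies. For $k=2,\ldots,n$, the order of $d_k$ at $\tau$ is therefore the number of occurrences of $k$ in the sequence, namely
$$\sum_{h\,:\ m_{Q_h(\zf)}(\Cc)=k}m_h(\zf).$$
This is $\epsilon^k_{i,j}$ if $\tau=(t_{i,j}:u_{i,j})$, and it is $0$ if $\phi(\tau)$ is a smooth point of $\Cc$. It is also $0$ if $k>n-\mu$, by Lemma \ref{lem:coker}. As $\tau$ was arbitrary, the theorem is proved.
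\end{proof}

\section{On the inversion formulas of infinitely near points}\label{5}

The \emph{inversion formula} of a proper or infinitely near point of $\Cc$ is the polynomial whose roots are the parameters of the branch-curves through that point, each counted with the multiplicity that the branch-curve has there (cf.\ \cite{Chen08,JG12}). Theorem \ref{thm:main} uses only the degree of $H_\ell$, but Proposition \ref{prop:layers} identifies this polynomial as an inversion formula. So all of them can be obtained from a $\mu$-basis without blowing up. We keep the setting of Section \ref{4}.

\begin{cor}
If $\ell_h(\zf)\leq\ell<\ell_{h+1}(\zf)$, then setting $t=0$ in the ideal $\big((f,g):t^\ell\big)$ of $V[s]$ gives the ideal of $\CC[s]$ generated by the inversion formula of $Q_h(\zf)$.
\end{cor}

\begin{proof}
The annihilator in $V[s]$ of the generator $t^\ell$ of $\gr_\ell(M)$ is $\big((f,g):t^\ell\big)+(t)$. By Proposition \ref{prop:layers}, it is also $(H_\ell,t)$.
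\end{proof}

\begin{rem}
By \eqref{eq:def} and Theorem \ref{thm:main}, the gcd of the minors of size $n-1$ of $S(t,u)$ has order
$$\sum_{k\geq2}(k-1)\,\epsilon^k_{i,j}=\sum_{h\geq0}m^i_{j,h}\big(m_{P^i_{j,h}}(\Cc)-1\big)$$
at $(t_{i,j}:u_{i,j})$. This equality is the input that closes the induction in \cite{BD12} (Theorem 2.2 and Proposition 3.4 there). Here it is a consequence.
\end{rem}

\begin{exmp}
Consider the curve of degree $10$ studied in \cite[Example 2.1]{BD12}, with
$$a=s^2(2s+v)^2(s+v)^6,\quad b=s^3(2s+v)^5(3s^2+2sv+v^2),\quad c=-(s+v)^{10}.$$
Two branch-curves are centered at $(0:0:1)$. They have parameters $0$ and $-1/2$, where $(a/c,b/c)$ has orders $(2,3)$ and $(2,5)$, so their multiplicity sequences are $2,1,1,\ldots$ and $2,2,1,\ldots$ They share the points $Q_0$ and $Q_1$, at which $\Cc$ has multiplicities $4$ and $3$, and then they separate. The dimensions $\lambda_\ell$ are thus
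$$4,4,3,1,1,\ldots\quad\text{at }0,\qquad\qquad4,4,3,3,1,\ldots\quad\text{at }-1/2.$$
Counting the occurrences of $4$ and $3$, we see that this singular point contributes $t^2(2t+u)^2$ to $d_4$ and $t(2t+u)^2$ to $d_3$, in agreement with the Smith normal form computed in \cite{BD12}.
\end{exmp}

\begin{thebibliography}{CKPU13}

\bibitem[Abh90]{Abh90}
S.~S. Abhyankar, \emph{Algebraic geometry for scientists and engineers}, Math. Surveys Monogr. 35, Amer. Math. Soc., 1990.

\bibitem[AJ06]{AJ06}
F.~Ap\'ery and J.-P. Jouanolou, \emph{\'Elimination: le cas d'une variable}, Hermann, 2006.

\bibitem[BGI18]{BGI18}
A.~Bernardi, A.~Gimigliano and M.~Id\`a, \emph{Singularities of plane rational curves via projections}, J. Symbolic Comput. 86 (2018), 189--214.

\bibitem[BK86]{BK86}
E.~Brieskorn and H.~Kn\"orrer, \emph{Plane algebraic curves}, Birkh\"auser, 1986.

\bibitem[Bus09]{Bus09}
L.~Bus\'e, \emph{On the equations of the moving curve ideal of a rational algebraic plane curve}, J. Algebra 321 (2009), 2317--2344.

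\bibitem[BD12]{BD12}
L.~Bus\'e and C.~D'Andrea, \emph{Singular factors of rational plane curves}, J. Algebra 357 (2012), 322--346. Our description and numbering follow the preprint arXiv:0912.2723.

\bibitem[CWL08]{Chen08}
F.~Chen, W.~Wang and Y.~Liu, \emph{Computing singular points of plane rational curves}, J. Symbolic Comput. 43 (2008), 92--117.

\bibitem[CS01]{CS01}
E.-W. Chionh and T.~W. Sederberg, \emph{On the minors of the implicitization B\'ezout matrix for a rational plane curve}, Comput. Aided Geom. Design 18 (2001), 21--36.

\bibitem[CKPU13]{CKPU13}
D.~Cox, A.~R. Kustin, C.~Polini and B.~Ulrich, \emph{A study of singularities on rational curves via syzygies}, Mem. Amer. Math. Soc. 222 (2013), no.~1045.

\bibitem[CSC98]{CSC98}
D.~Cox, T.~W. Sederberg and F.~Chen, \emph{The moving line ideal basis of planar rational curves}, Comput. Aided Geom. Design 15 (1998), 803--827.

\bibitem[Ful02]{Ful02}
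W.~Fulton, \emph{Adjoints and Max Noether's Fundamentalsatz}, arXiv:math/0209203.

\bibitem[JG09]{JG09}
X.~Jia and R.~Goldman, \emph{$\mu$-bases and singularities of rational planar curves}, Comput. Aided Geom. Design 26 (2009), 970--988.

\bibitem[JG12]{JG12}
X.~Jia and R.~Goldman, \emph{Using Smith normal forms and $\mu$-bases to compute all the singularities of rational planar curves}, Comput. Aided Geom. Design 29 (2012), 296--314; arXiv:1005.0085.

\bibitem[Tho82]{Tho82}
R.~C. Thompson, \emph{An inequality for invariant factors}, Proc. Amer. Math. Soc. 86 (1982), 9--11.

\end{thebibliography}

\end{document}
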